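\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Chebyshev curves and nodal curves via cross products]
{Chebyshev curves, rational nodal curves and cross products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short common proof of two theorems of Dimca and Sticlaru. First we obtain their free resolution of the Milnor algebra $M(f)$ of a Chebyshev curve, with explicit maps. Then we prove that, for a nodal plane curve of degree $d$, the dimensions $\dim M(f)_k$ are constant for $k\geq 2d-3$ exactly when every irreducible component is rational.

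Both results come from taking the cross product of a Jacobian syzygy with the vector $(x,y,z)$ and restricting it to the curve. No Hodge theory, sheaf cohomology, duality or interpolation at the nodes is needed.
\end{abstract}

\maketitle

\section{Introduction and statement of results} \label{sec:intro}

Let $S=\C[x,y,z]=\oplus_kS_k$, with $S_k=0$ for $k<0$, and let $C:f=0$ be a reduced curve of degree $d$ in $\PP^2$. Its {\it Milnor algebra} is the graded ring
$$M(f)=S/J_f, \qquad J_f=(f_x,f_y,f_z).$$
We write its Hilbert-Poincar\'e series as $P(t)/(1-t)^3$. The curve $C$ is {\it nodal} if all its singular points are nodes, and $n(C)$ then denotes their number.

The Chebyshev polynomial $T_d$ is determined by $T_d(\cos t)=\cos (dt)$. The {\it Chebyshev curve} $\CC_d$ is the projective closure of the affine curve $T_d(x)+T_d(y)=0$. The first of the two main results of Dimca and Sticlaru in \cite{DSt1} is the following.

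\begin{thm}
\label{thm1}
Let $M$ be the Milnor algebra of $\CC_d$.

\noindent (i) For $d=2m$, the module $M$ has a graded free resolution
$$0 \to S^m(-4m+1) \to S^{m-1}(-4m+3)\oplus S^3(-4m+2)\to S^3(-2m+1) \to S,$$
and hence $P(t)=1-3t^{2m-1}+(m-1)t^{4m-3}+3t^{4m-2}-mt^{4m-1}$.

\medskip

\noindent (ii) For $d=2m+1$, the module $M$ has a graded free resolution
$$0 \to S^m(-4m-1) \to S^{m}(-4m+1)\oplus S^2(-4m)\to S^3(-2m) \to S,$$
and hence $P(t)=1-3t^{2m}+mt^{4m-1}+2t^{4m}-mt^{4m+1}$.
\end{thm}

Their second main result concerns arbitrary nodal curves.

\begin{thm}
\label{thm2}
For a nodal curve $C:f=0$ of degree $d$, these three conditions are equivalent.

\noindent (i) The dimension of $M(f)_k$ is the same for all $k\geq 2d-3$.

\noindent (ii) One has $\dim M(f)_{2d-3}=n(C)$.

\noindent (iii) All the irreducible components of $C$ are rational.

\noindent When they hold, every smooth component of $C$ is a line or a conic.
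\end{thm}

\begin{cor}
\label{cor1}
The curve $\CC_d$ is nodal, with $2m(m-1)$ nodes if $d=2m$ and $2m^2$ nodes if $d=2m+1$. In both cases $\dim M_k=n(\CC_d)$ for all $k\geq 2d-3$.
\end{cor}

In \cite{DSt1} the two theorems have unrelated proofs: the first rests on interpolation and a study of the syzygies degree by degree, the second on mixed Hodge theory. Other routes have appeared since.

For Theorem \ref{thm1}, the closest work is \cite{DSt3}, which gives the resolution for nodal curves with $r\geq4$ components, all smooth. The generators and relations used below are the ones found there. That proof takes as inputs the number of generators, due to Kahle, Schenck, Sturmfels and Wiesmann, the syzygies of degree $d-2$, determined in \cite{DSt2} by Hodge theory, and a degree formula of Hassanzadeh and Simis. The same matrix occurs in Ancona's resolution of the bundle $\Omega^1(\log C)$, see \cite{An}.

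For Theorem \ref{thm2}, the essential fact is that a nodal curve with $r$ components has exactly $r-1$ independent syzygies of degree $d-2$, see \cite[Theorem 4.1]{DSt2}. Eisenbud and Ulrich \cite{EU} treat the syzygies of low degree without Hodge theory, using local duality for the conductor and linkage, and Dimca and Sernesi \cite{DSe} study them through the sheaf of logarithmic vector fields. Sticlaru \cite{St} writes a basis of these syzygies as cross products, quoting \cite{DSt2} for the dimension.

\bigskip

Our proof uses none of these results. A single identity, namely \eqref{key} below, produces all the generators of the syzygy module that we need, and unique factorization in $S$ produces the relations among them. Theorem \ref{thm1} is then read off, and Theorem \ref{thm2} becomes a dimension count. Beyond elementary facts on holomorphic functions and Hilbert polynomials, we rely only on B\'ezout's Theorem and the genus formula for an irreducible nodal curve.

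The idea behind Lemma \ref{lem1} is classical. The function $\eta$ in its proof is the residue of a logarithmic $1$-form in the sense of K. Saito \cite{Sa}, and the lemma is a polynomial version of the residue sequence for $\Omega^1(\log C)$. Its case $k=d-2$ corresponds to the theorem of Cerveau and Lins Neto \cite{CL} that a foliation of degree $d-2$ with an invariant nodal curve of degree $d$ is logarithmic. For smooth components there are parallel statements in Darboux theory, see \cite{KC}. What this note adds is the direct derivation of both theorems from that idea.

\section{Basic facts on Chebyshev curves} \label{sec:two}

In this note a conic is always smooth. The next result is known, see \cite[Section 2]{DSt1} and the references there; we include a proof.

\begin{prop}
\label{prop1}
The curve $\CC_d$ is nodal. It is the union of $m$ conics if $d=2m$, and of $m$ conics and the line $x+y=0$ if $d=2m+1$.
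\end{prop}

\proof
At infinity $\CC_d$ has the $d$ distinct points given by $x^d+y^d=0$, so it is smooth there. The derivative $T_d'$ has degree $d-1$ and vanishes at $\cos(k\pi/d)$ for $0<k<d$, so its roots are simple. At an affine singular point one has $T_d'(x)=T_d'(y)=0$. The Hessian determinant $T_d''(x)T_d''(y)$ is therefore nonzero, and the point is a node.

For $j=1,\dots,m$ put $\theta_j=(2j-1)\pi/d\in(0,\pi)$. The $m$ conics
$$x^2-2\cos(\theta_j)\,xy+y^2-\sin^2(\theta_j)\,z^2=0$$
are smooth and distinct. The $j$-th one passes through all the points $(\cos t:\cos(t+\theta_j):1)$. These points also lie on $\CC_d$, since $\cos (dt)+\cos(dt+d\theta_j)=0$. Hence each conic is a component of $\CC_d$. For $d$ odd, $T_d$ is an odd function, so the line $x+y=0$ is a component as well. In both cases the degrees of the components found add up to $d$.
\endproof

\section{Construction of the syzygies and of the resolutions} \label{sec:3}

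Let $C:f=0$ be a nodal curve of degree $d$. Write $f=f_1\cdots f_r$, where $C_j:f_j=0$ is irreducible of degree $d_j$, with normalization $\tilde C_j$. Set $\nabla f=(f_x,f_y,f_z)$ and consider the module of syzygies
$$AR(f)=\{a\in S^3 \ : \ a\cdot\nabla f=0\},$$
graded by the degree of the entries of $a$.

For $h=(h_1,\dots,h_r)\in S^r$ and $b\in S^3$, define
$$\omega(h,b)=\sum_{j=1}^r h_j\frac{\nabla f_j}{f_j}+b \qquad\text{and}\qquad \sigma(h,b)=\omega(h,b)\times\nabla f.$$
By the product rule,
$$\sigma(h,b)=\sum_{j=1}^rh_j\rho_j+b\times\nabla f, \qquad\text{where } \rho_j=\nabla f_j\times\nabla(f/f_j)\in (S_{d-2})^3.$$
Thus $\sigma(h,b)$ is a polynomial vector orthogonal to $\nabla f$, that is, a syzygy. Since $\sum_j\nabla f_j/f_j=\nabla f/f$, we have $\sum_j\rho_j=0$.

\begin{lem}
\label{lem1}
Let $a\in AR(f)_k$ and set $e=k-d+2$. Assume that $e=0$, or that every $C_j$ is a line or a conic. Then $a=\sigma(h,b)$ for some $h\in (S_e)^r$ and $b\in (S_{e-1})^3$.
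\end{lem}

\proof
Put $X=(x,y,z)$ and $w=\frac1d\,X\times a$. The triple product formula and Euler's relation give
\begin{equation}
\label{key}
w\times\nabla f=\tfrac1d\big((X\cdot\nabla f)\,a-(a\cdot\nabla f)\,X\big)=fa.
\end{equation}
So on the smooth part of the cone $f=0$ in $\C^3$ we have
$$w=\eta\,\nabla f$$
for a unique function $\eta$, which is holomorphic and homogeneous of degree $e$.

Near a nonzero point over a node, write $f=uv$, where $u,v$ are part of a system of holomorphic coordinates on $\C^3$. On the sheet $u=0$ we have $\nabla f=v\nabla u$, so $w$ is parallel to $\nabla u$ there, by continuity even where $v=0$. Likewise $w$ is parallel to $\nabla v$ on the sheet $v=0$. As $\nabla u$ and $\nabla v$ are independent, $w$ vanishes along $u=v=0$. Hence $w/v=\eta\nabla u$ is holomorphic on the sheet $u=0$, and so is $\eta$, because $\nabla u\neq0$. The same holds on the other sheet. Therefore $\eta$ defines, on each $\tilde C_j$, a holomorphic section $\eta_j$ of the pull-back of $\OO(e)$.

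Each $\eta_j$ is the restriction of a form $h_j\in S_e$. Indeed, if $e=0$, then $\eta_j$ is a holomorphic function on a compact connected Riemann surface, hence a constant. If $C_j$ is a line or a conic, parametrize it in suitable coordinates by $(s:t:0)$ or by $(s^2:st:t^2)$. Then $\eta_j$ is a form in $s,t$ of degree $e$ or $2e$ respectively (zero if $e<0$), hence a form of degree $e$ in the three coordinates.

On the cone over $C_j$, the polynomial vector $\sum_i h_i(f/f_i)\nabla f_i$ now equals $h_j\nabla f=w$. This holds for all $j$ and $f$ is reduced, so
$$w=\sum_i h_i(f/f_i)\nabla f_i+fb=f\,\omega(h,b)$$
for some $b\in (S_{e-1})^3$. Substituting in \eqref{key} gives $a=\sigma(h,b)$.
\endproof

\begin{lem}
\label{lem2}
One has $\sigma(h,b)=0$ if and only if there are $c,q_1,\dots,q_r\in S$ such that
$$h_j=c+q_jf_j \ \text{ for all } j, \qquad b=-\sum_jq_j\nabla f_j.$$
\end{lem}

\proof
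If these formulas hold, then $\omega(h,b)=c\nabla f/f$, so $\sigma(h,b)=0$. Conversely, if $\sigma(h,b)=0$, then the polynomial vector $f\omega(h,b)$ is parallel to $\nabla f$. The entries of $\nabla f$ have no common factor, since $C$ has finitely many singular points. Hence $f\omega(h,b)=c\nabla f$ with $c\in S$, that is
$$\sum_j(h_j-c)(f/f_j)\nabla f_j+fb=0.$$
The prime $f_j$ divides all the terms other than the $j$-th one, so it divides that one too. It divides neither $f/f_j$ nor a nonzero entry of $\nabla f_j$. Thus $h_j-c=q_jf_j$ with $q_j\in S$, and division by $f$ gives the formula for $b$.
\endproof

\begin{prop}
\label{prop2}
If every $C_j$ is a line or a conic, then $M(f)$ has the graded free resolution
$$0\to\bigoplus_{j=1}^rS(-2d+3-d_j)\xrightarrow{u_2}
\begin{matrix}S^{r-1}(-2d+3)\\ \oplus\\ S^3(-2d+2)\end{matrix}
\xrightarrow{u_1}S^3(-d+1)\xrightarrow{u_0}S,$$
where
\begin{align*}
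u_0(a)&=a\cdot\nabla f,\\
u_1(h_1,\dots,h_{r-1};b)&=\sigma\big((h_1,\dots,h_{r-1},0),b\big),\\
u_2(q_1,\dots,q_r)&=\Big(q_1f_1-q_rf_r,\dots,q_{r-1}f_{r-1}-q_rf_r;\,-\sum_jq_j\nabla f_j\Big).
\end{align*}
\end{prop}

\proof
The three maps preserve degrees, and the cokernel of $u_0$ is $M(f)$. Since $\sum_j\rho_j=0$, we may take $h_r=0$ in Lemma \ref{lem1}, so $\ker u_0=\im u_1$. In Lemma \ref{lem2}, the condition $h_r=0$ means $c=-q_rf_r$, so $\ker u_1=\im u_2$. Finally, if $u_2(q)=0$, then all the products $q_jf_j$ are equal to one polynomial $g$, and $g\nabla f/f=\sum_jq_j\nabla f_j=0$. Hence $g=0$ and $q=0$.
\endproof

Theorem \ref{thm1} follows by applying this to $\CC_d$, as Proposition \ref{prop1} allows. For $d=2m$ we have $r=m$ and all $d_j=2$, and the resolution is the one stated in (i).

For $d=2m+1$ we have $r=m+1$, and we take $f_r=x+y$. The map $u_2$ is then
$$S^m(-4m-1)\oplus S(-4m)\to S^m(-4m+1)\oplus S^3(-4m).$$
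The generator $\epsilon$ of $S(-4m)$ has image $u_2(\epsilon)=-(f_r,\dots,f_r;1,1,0)$. This vector has an entry equal to $-1$, so it can replace the first basis vector of $S^3(-4m)$. Dividing the resolution by the exact subcomplex $0\to S\epsilon\to Su_2(\epsilon)\to0$ gives (ii).

In both cases $P(t)$ is the alternating sum over the resolution in which each summand $S(-k)$ contributes $t^k$.

\begin{rk}
On any smooth plane curve, every section of $\OO(e)$ is the restriction of a form of degree $e$. With this standard fact, the proofs of Lemma \ref{lem1} and Proposition \ref{prop2} apply unchanged to all nodal curves with smooth components, which is the setting of \cite{DSt3}.
\end{rk}

\section{On nodal curves with rational components} \label{sec:4}

We keep the notation of Section \ref{sec:3}, with no restriction on the components, and denote by $g_j$ the genus of $\tilde C_j$. Theorem \ref{thm2} comes from the following formula, stated in this form in \cite{DSt2}.

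\begin{prop}
\label{prop3}
One has $\dim M(f)_{2d-3}=n(C)+\sum_jg_j$.
\end{prop}

\proof
By Lemma \ref{lem1} with $e=0$, the map $\C^r\to AR(f)_{d-2}$, $h\mapsto\sigma(h,0)$, is onto. By Lemma \ref{lem2}, an element $h$ of its kernel satisfies $h_j=c+q_jf_j$, and evaluation at the origin shows that all the $h_j$ are equal. As $\sum_j\rho_j=0$, the kernel is the line spanned by $(1,\dots,1)$. Hence $\dim AR(f)_{d-2}=r-1$, and
$$\dim M(f)_{2d-3}=\dim S_{2d-3}-3\dim S_{d-2}+r-1=\frac{d(d-3)}{2}+r.$$
On the other hand, $C_j$ has $(d_j-1)(d_j-2)/2-g_j$ nodes by the genus formula, and two distinct components $C_i$, $C_j$ meet in $d_id_j$ nodes by B\'ezout's Theorem. Therefore
$$n(C)+\sum_jg_j=\sum_j\frac{(d_j-1)(d_j-2)}{2}+\sum_{i<j}d_id_j=\frac{d(d-3)}{2}+r$$
as well.
\endproof

The last ingredient is a special case of results of Choudary and Dimca \cite{CD}, which is quickly proved directly.

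\begin{lem}
\label{lem3}
For $k\geq 2d-3$ the sequence $\dim M(f)_k$ is non-increasing, and it is equal to $n(C)$ for $k$ large.
\end{lem}

\proof
For $d=1$ we have $M(f)=0$, so let $d\geq2$. Choose a line $\ell=0$ containing no node. On it $f_x,f_y,f_z$ have no common zero, so two general linear combinations of them restrict to coprime binary forms $A,B$ of degree $d-1$. The map $(A',B')\mapsto A'A+B'B$, from pairs of binary forms of degree $d-2$ to binary forms of degree $2d-3$, is then injective. Both spaces have dimension $2d-2$, so it is onto. Hence $M(f)/\ell M(f)$ vanishes in degrees $\geq 2d-3$, and multiplication by $\ell$ maps $M(f)_{k}$ onto $M(f)_{k+1}$ for $k\geq 2d-3$.

For $k$ large, $\dim M(f)_k$ is the length of the finite subscheme of $\PP^2$ defined by $J_f$. This subscheme is supported at the nodes. It is reduced, because at a node the two partial derivatives of an affine equation of $C$ are local coordinates. So its length is $n(C)$.
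\endproof

We can now prove Theorem \ref{thm2}. Lemma \ref{lem3} shows that (i) is equivalent to (ii). Proposition \ref{prop3} shows that (ii) is equivalent to the vanishing of all the $g_j$, which is (iii). A smooth component has genus $(d_j-1)(d_j-2)/2$, so it is rational only when $d_j\leq2$.

Corollary \ref{cor1} follows from Theorem \ref{thm2} and Proposition \ref{prop1}. Indeed, the $m$ conics meet one another in $4\binom m2=2m(m-1)$ points, and for $d$ odd the line meets them in $2m$ further points.

\begin{thebibliography}{00}

\bibitem{An} E. Angelini, Logarithmic bundles of hypersurface arrangements in $\mathbf P^n$, arXiv:1304.5709.

\bibitem{CL} D. Cerveau, A. Lins Neto, Holomorphic foliations in $\mathbb{CP}(2)$ having an invariant algebraic curve, Ann. Inst. Fourier 41 (1991), 883--903.

\bibitem{CD} A. D. R. Choudary, A. Dimca, Koszul complexes and hypersurface singularities, Proc. Amer. Math. Soc. 121 (1994), 1009--1016.

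\bibitem{DSe} A. Dimca, E. Sernesi, Syzygies and logarithmic vector fields along plane curves, J. \'Ec. polytech. Math. 1 (2014), 247--267.

\bibitem{DSt1} A. Dimca, G. Sticlaru, Chebyshev curves, free resolutions and rational curve arrangements, arXiv:1108.0798.

\bibitem{DSt2} A. Dimca, G. Sticlaru, Koszul complexes and pole order filtrations, arXiv:1108.3976.

\bibitem{DSt3} A. Dimca, G. Sticlaru, A minimal resolution for the Jacobian ideal of a generic curve arrangement, arXiv:2508.04439.

\bibitem{EU} D. Eisenbud, B. Ulrich, The regularity of the conductor, arXiv:1302.5752.

\bibitem{KC} R. E. Kooij, C. J. Christopher, Algebraic invariant curves and the integrability of polynomial systems, Appl. Math. Lett. 6 (1993), 51--53.

\bibitem{Sa} K. Saito, Theory of logarithmic differential forms and logarithmic vector fields, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

\bibitem{St} G. Sticlaru, Plane curves attaining the Dimca--Saito--Sernesi bound and Jacobian syzygies of pencil-type curves, arXiv:2611.25767.

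\end{thebibliography}

\end{document}
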